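\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\loc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The Equivariant Cheeger--M\"uller Theorem by Cutting and Pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Lipnowski's theorem that twisted analytic torsion equals twisted Reidemeister torsion when the fixed point set is odd dimensional. The difference of the two torsions is unchanged by cutting and pasting, and a short surgery argument shows that such an invariant vanishes. The proof does not use the Bismut--Zhang formula or any other case of the Cheeger--M\"uller theorem, and it does not evaluate the analytic torsion of a sphere or a disc.
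\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

The introduction is arranged as follows.
\begin{itemize}
\item \S\ref{background} and \S\ref{earlier} recall the problem and the existing proofs.
\item \S\ref{results} states the theorem, and \S\ref{sources} credits the ideas used to prove it.
\item \S\ref{outline} describes the remaining sections.
\item \S\ref{notation} fixes notation and lists the classical facts that we assume.
\end{itemize}

\subsection{Twisted torsion in number theory}\label{background}

The Cheeger--M\"uller theorem \cite{Ch,Mu1,Mu2} turns spectral information into information about torsion in cohomology. Bergeron and Venkatesh \cite{BV} used it to prove exponential growth of torsion for arithmetic groups. Applications to cyclic base change \cite{BeL} need a version twisted by an automorphism $\sigma$ of finite order. The equivariant theorems of Lott--Rothenberg \cite{LR} and L\"uck \cite{Lu} assume unitary holonomy, which the relevant local systems lack. The required equality is due to Lipnowski \cite[Corollary 5.5 and Proposition B.1]{Li}.

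\subsection{Earlier proofs}\label{earlier}

The shortest proof we know is \cite[Appendix B.3]{Li}. It checks that the error term in the Bismut--Zhang formula \cite[Theorem 0.2]{BZ2} vanishes for suitable Morse data. The comparison of the two torsions therefore takes place inside that formula. Its proof builds on the memoir \cite{BZ1}, and uses the Witten deformation, local index theory and the Mathai--Quillen current. For $\sigma=1$ there is a short proof by Braverman \cite{Br}. It quotes the asymptotics of the small eigenvalues of the Witten Laplacian from \cite{BZ2}, together with an expansion for determinants of elliptic operators with parameter.

The proof below needs none of these tools. Its analytic input is the small time behaviour of the heat kernel of a closed manifold, and first order perturbation theory.

\subsection{Statement of main results}\label{results}

Let $G=\langle\sigma\rangle$ be a finite cyclic group acting on a closed manifold $\M$ and on a flat complex vector bundle $\loc\to\M$. Over the fixed point set $\M_\sigma$, the bundle is a sum of flat eigenbundles $\loc_\epsilon$ of $\sigma$. Call a continuous invariant Hermitian metric $h$ on $\loc$ \emph{$\sigma$-unimodular} if
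\[
\sum_\epsilon \epsilon\,\log\det (h|_{\loc_\epsilon}),
\]
computed in flat local frames, is locally constant on $\M_\sigma$. For smooth $h$ this says that $\tr(\sigma h^{-1}dh)=0$ on $\M_\sigma$.

Call an invariant Morse function \emph{normally positive} if, at each critical point in $\M_\sigma$, its Hessian is positive definite on the normal space to $\M_\sigma$.

\begin{thm}[$\tau_\sigma$ equals $RT_\sigma$]\label{main}
Suppose that every component of $\M_\sigma$ has odd dimension. For every invariant Riemannian metric on $\M$ and every smooth $\sigma$-unimodular metric on $\loc$,
\[
\log\tau_\sigma(\M,\loc)=\log RT_\sigma(\M,\loc).
\]
Here cohomology carries the $L^2$ metric. The right side may be computed from any smooth equivariant triangulation, or from the Morse--Smale complex of any normally positive Morse function.
\end{thm}

The hypothesis on $h$ holds if each $\det\loc_\epsilon$ is unitarily flat. This is the sense in which unimodularity is used in \cite[Proposition B.1]{Li}; see \cite[Lemma 4.2]{Li}. So Theorem \ref{main} contains that proposition. The statement for locally symmetric spaces, \cite[Corollary 5.5]{Li}, is recovered in Corollary \ref{lss}.

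The proof has two steps. Put $E=\log\tau_\sigma-\log RT_\sigma$, and write $DA$ for the double of a manifold with boundary $A$.
\begin{itemize}
\item If $\M$ is cut into invariant pieces $A$ and $B$, then $2E(\M)=E(DA)+E(DB)$.
\item Two copies of $\M$ can be built from the empty set by surgeries. By the first step, a surgery of index $k$ at a point of a component $Y\subset\M_\sigma$ changes $E$ by $(-1)^ks_Y$, for a constant $s_Y$ that we never need to know. Hence $2E(\M)=\sum_Y s_Y\chi(Y)=0$.
\end{itemize}

The other main result of \cite{Li}, Corollary 3.8, expresses $RT_\sigma$ through orders of cohomology groups. It is independent of Theorem \ref{main}, and it needs a correction. Appendix \ref{app} gives a counterexample with $\sigma$ of order $5$ and proves a corrected statement.

\subsection{Sources of the method}\label{sources}

The closest earlier work is that of Vishik \cite{Vi} and Lesch \cite{Le}. Vishik introduced the transmission conditions of \S\ref{doubling}, and used them to prove a gluing formula and the untwisted Cheeger--M\"uller theorem. Lesch simplified the analysis by a gauge transformation and Duhamel's principle, both of which we borrow, and he also treated the finite dimensional analogue. Bunke \cite{Bu} has a related sum formula for equivariant higher torsion.

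The variation formula is that of Ray and Singer \cite{RS}, and doubles are used as in \cite{LR,Lu}. Following $E$ through surgeries is Cheeger's strategy \cite{Ch}. The calculation in \S\ref{onesurgery} is modelled on the theory of cut-and-paste invariants \cite{Ja,KKNO}. The choice of Morse function and the final appeal to $\chi(Y)=0$ are as in \cite[Appendix B.3]{Li}.

What we add is a short equivariant form of the gluing argument, carried out only for the difference $E$, and the observation that it implies the theorem by itself.

\subsection{Outline}\label{outline}
\begin{itemize}
\item \S\ref{torsion} defines the torsions and shows that $E$ depends on no choices.
\item \S\ref{doubling} proves the doubling formula.
\item \S\ref{vanishing} deduces Theorem \ref{main}.
\end{itemize}

\subsection{Notation and standard facts}\label{notation}

All metrics, maps and decompositions are $G$-invariant. In a triangulation, an element of $G$ that preserves a simplex is required to fix it pointwise. We write $\Tr_q$ for the trace in degree $q$, and $\Str=\sum(-1)^q\Tr_q$. The unit disc and sphere of a representation $W$ are $D(W)$ and $S(W)$. We assume the following.

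\begin{itemize}
\item[(H)] \emph{Heat kernels} \cite[Chapters 2 and 6]{BGV}. On a closed manifold, the eigenvalue counting function of the Hodge Laplacian grows polynomially. Away from the diagonal, the heat kernel and its derivatives are $O(t^\infty)$ as $t\to0$. If $\gamma$ is an isometry of finite order and $\alpha$ is a smooth bundle endomorphism, then $\Tr_q(\gamma\alpha e^{-t\Delta})$ has an asymptotic expansion in the powers $t^{j-\dim Y/2}$, where $j\in\Z_{\geq0}$ and $Y$ runs over the components of the fixed set of $\gamma$. The expansion is locally uniform in smooth families.

\item[(T)] \emph{Triangulations} \cite{Il}. A compact $G$-manifold has a smooth equivariant triangulation extending any given one of its boundary. Any two smooth equivariant triangulations have subdivisions that are equivariantly isomorphic, by a homeomorphism close to the identity.

\item[(W)] \emph{Whitney forms} \cite{Do,Mu1}. Whitney's map $w$ sends cochains to piecewise smooth forms. It is natural and is defined simplex by simplex. On a closed manifold it is a chain map into the $L^2$ de Rham complex, and it induces the de Rham isomorphism.

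\item[(M)] \emph{Morse functions} \cite{Wa}. Invariant Morse functions are $C^2$-dense among invariant smooth functions. Near a critical point such a function is $c-|u|^2+|v|^2$, in coordinates in which the stabilizer acts orthogonally on $u$ and on $v$.
\end{itemize}

\section{Twisted torsion and its invariance}\label{torsion}

\begin{itemize}
\item \S\ref{defs} gives one definition that covers both torsions.
\item \S\ref{var} computes its variation with the inner product.
\item \S\ref{defect} shows that $E$ is an invariant of $(\M,\loc)$.
\end{itemize}

\subsection{Definitions}\label{defs}

Let $C$ be a complex of Hilbert spaces with a closed differential and a unitary action of $G$. It will be either finite dimensional or a de Rham complex with discrete spectrum. Let $\mu_C$ be the inner product that $H^*(C)$ inherits from $\ker\Delta$. For any invariant inner product $\mu$ on the groups $H^q(C)$, put
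\begin{equation}\label{defT}
\begin{gathered}
Z(s)=\tfrac12\sum_q(-1)^qq\,\Tr_q(\sigma\Delta^{-s}),\\
T(C,\mu)=Z'(0)-\tfrac12\Str\big(\sigma\log(\mu^{-1}\mu_C)\big),
\end{gathered}
\end{equation}
where $\Delta^{-s}$ is zero on $\ker\Delta$. Changing $\mu$ adds a quantity that does not depend on $C$. So if $C$ and $C'$ have identified cohomology, we may write $T(C)-T(C')$ without mentioning $\mu$.

Let $\Omega(\M)$ be the de Rham complex of $\loc$. Let $C(\M)$ be the $\loc$-valued cochain complex of a triangulation, with distinct simplices orthogonal and with $h$ evaluated at barycentres. Then
\[
\log\tau_\sigma=T(\Omega(\M),\mu_{L^2})=Z'(0),\qquad \log RT_\sigma=T(C(\M),\mu_{L^2}).
\]

A block matrix with zero diagonal blocks has trace zero. This gives a rule that we use often.
\begin{itemize}
\item[(0)] If $\sigma$ permutes the summands of an orthogonal decomposition of $(C,\mu)$ and preserves none of them, then $T(C,\mu)=0$.
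\end{itemize}

In finite dimensions $T(C,\mu)=\sum_\epsilon\epsilon\log RT(C_\epsilon,\mu)$, where $RT(C_\epsilon,\mu)$ is the absolute value of the classical torsion of the $\epsilon$-eigencomplex in orthonormal bases. Milnor's multiplicativity theorem \cite[\S\S3, 5]{Mi} therefore applies. We use it in three forms.
\begin{itemize}
\item[(a)] If $C'\subset C$ is acyclic, then $T(C)-T(C/C')=T(C')$.
\item[(b)] If $w:C\to C'$ is a quasi-isomorphism, then $T(C')-T(C)=T(\operatorname{Cone}w)$.
\item[(c)] Suppose that $C$ is filtered, and that its $k$th graded piece $C_k$ has cohomology only in degree $k$. Give $\bar C^k=H^k(C_k)$ an inner product $\nu_k$. Then $T(C)-T(\bar C)=\sum_kT(C_k,\nu_k)$.
\end{itemize}

\subsection{Varying the inner product}\label{var}

We need the Ray--Singer formula for a weight that jumps across a hypersurface, so we prove it in a form that ignores the domain of $\Delta$.

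\begin{lem}\label{variation}
Let $C$ have discrete spectrum with polynomially growing counting function. Let $\langle\ ,\,\rangle_u$ be a real analytic family of equivalent invariant inner products, with $\frac d{du}\langle x,y\rangle_u=\langle\alpha_ux,y\rangle_u$. Suppose that $T$ is defined, and that $\Str(\sigma\alpha_ue^{-t\Delta_u})$ has an expansion in powers of $t$, locally uniformly in $u$, with constant term $a(u)$. Then $\frac d{du}T(C,\mu)=-\frac12a(u)$.
\end{lem}

\begin{proof}
Work in one degree $q$ and one eigenspace $\sigma=\epsilon$. The nonzero eigenvalues $\lambda$ of $d^*d$ are the inverse squares of the singular values of the compact operator $d^{-1}:\im d\to C/\ker d$. This operator does not depend on $u$, and the inner products on its source and target are analytic in $u$. By Rellich's theorem \cite[VII.3]{Ka}, the eigenvalues and unit eigenvectors $x\perp\ker d$ can be chosen analytic in $u$. Put $y=\lambda^{-1/2}dx$.

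Since $x$ has minimal norm in its class, the squared quotient norm of that class has derivative $\langle\alpha x,x\rangle$. Differentiating the Rayleigh quotient at its critical point gives
\[
\dot\lambda/\lambda=\langle\alpha y,y\rangle-\langle\alpha x,x\rangle.
\]
In particular $|\dot\lambda|\leq2\|\alpha\|\lambda$. So no eigenvalue escapes to $0$ or $\infty$, and $Z(s)$ can be differentiated termwise for large $\operatorname{Re}s$. The pair $x,y$ contributes $-\frac12(-1)^q\epsilon\lambda^{-s}$ to $Z(s)$. Hence
\[
\dot Z(s)=-\tfrac s2\Str(\sigma\alpha\Delta^{-s}).
\]
By the Mellin transform, $\dot Z'(0)=-\frac12a+\frac12\Str(\sigma\alpha\Pi)$, where $\Pi$ projects onto $\ker\Delta$. Harmonic vectors also have minimal norm in their classes, so the second term of $T$ in \eqref{defT} has derivative $-\frac12\Str(\sigma\alpha\Pi)$.
\end{proof}

\subsection{The invariant $E$}\label{defect}

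\begin{lem}\label{comb}
Let $\W$ be a compact $G$-manifold, $\partial_-\W$ an invariant union of boundary components, and $h$ a $\sigma$-unimodular metric on $\loc\to\W$. Then $T(C(\W,\partial_-\W),\mu)$ does not depend on the triangulation.
\end{lem}

\begin{proof}
In finite dimensions, replacing $h$ by $h'$ changes $T$ by
\begin{equation}\label{changeh}
-\tfrac12\sum_{e\subset\W_\sigma}(-1)^{\dim e}\tr\big(\sigma\log(h^{-1}h')\big)(e),
\end{equation}
the sum running over the fixed cells.

Consider a subdivision. Filter it by the original skeleta and apply (c). By (0), only the fixed cells $e$ contribute. Over such a cell $\loc$ is trivial, and by \eqref{changeh} and $\sigma$-unimodularity we may take $h$ constant. The contribution of $e$ is then $\tr(\sigma|\loc_e)$ times the logarithmic torsion of the integral cochains of the subdivided pair $(e,\partial e)$. That complex has cohomology $\Z$, so its torsion is $1$ and the contribution is $0$.

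Now apply (T). Lift the isomorphism of subdivisions to $\loc$ by parallel transport along an equivariant homotopy to the identity. Fixed points travel inside $\W_\sigma$, so the transported metric makes every term of \eqref{changeh} zero.
\end{proof}

Call $(\M,\loc)$ \emph{admissible} if $\M$ is closed, every component of $\M_\sigma$ has odd dimension, and $\loc$ has a $\sigma$-unimodular metric. For such a pair put
\[
E(\M)=T(\Omega(\M))-T(C(\M)).
\]
In the first term we allow any smooth invariant metrics on $\M$ and $\loc$. In the second we allow any triangulation and any $\sigma$-unimodular metric. The two metrics on $\loc$ need not agree.

\begin{prop}\label{invariant}
$E(\M)$ does not depend on these choices.
\end{prop}

\begin{proof}
Join two choices of smooth metrics by a line segment. By (H), only odd powers of $t^{1/2}$ occur in $\Str(\sigma\alpha e^{-t\Delta})$. So the first term is constant by Lemma \ref{variation}.

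The second term is independent of the triangulation by Lemma \ref{comb}. For two $\sigma$-unimodular metrics, the trace in \eqref{changeh} is constant on each component $Y$ of $\M_\sigma$. Since $\chi(Y)=0$, the sum vanishes.
\end{proof}

For triangulations, Theorem \ref{main} is the statement that $E=0$.

\section{The doubling formula}\label{doubling}

Let $(\M,\loc)$ be admissible, and let $\M=A\cup_NB$ be a union of two invariant compact submanifolds along their common boundary $N$. The doubles $DA$ and $DB$, with the doubled local systems, are again admissible.

\begin{prop}\label{double}
$2E(\M)=E(DA)+E(DB)$.
\end{prop}

\begin{itemize}
\item \S\ref{family} joins the two sides by a family $E_\theta$.
\item \S\ref{heat} compares the heat traces along the family.
\item \S\ref{constant} shows that $E_\theta$ is constant.
\end{itemize}

\subsection{Vishik's family}\label{family}

Choose invariant collars $N\times[0,1)$ in $A$ and in $B$, with coordinate $r$, and trivialize $\loc$ along $r$ by parallel transport. For forms, use metrics that are products on the collars. For cochains, use a triangulation in which $N$ is a subcomplex. All these data pass to the doubles. In $C(A)$ and in $C(B)$, give the simplices of $N$ weight $\frac12$ in the squared norm.

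For $0\leq\theta\leq\pi/2$, define $\Omega_\theta\subset\Omega(A)\oplus\Omega(B)$ and $C_\theta\subset C(A)\oplus C(B)$ by the same condition on a pair $(a,b)$:
\[
\sin\theta\cdot a|_N=\cos\theta\cdot b|_N.
\]
Forms are smooth up to the boundary, and $|_N$ is pullback. We make $\Omega_\theta$ a Hilbert complex by closing $d$ in $L^2(A)\oplus L^2(B)$. The family has three evident properties.

\begin{itemize}
\item[(i)] At $\theta=\pi/4$ we obtain the two complexes of $\M$. Indeed, $\Omega_{\pi/4}$ contains the smooth forms on $\M$, and by Stokes' theorem it lies in the domain of the closure of $d$ on $\M$.

\item[(ii)] We have $\Omega_0=\Omega(A)\oplus\Omega(B,N)$ and $\Omega_{\pi/2}=\Omega(A,N)\oplus\Omega(B)$. Apply (i) to $DA$. The isometry $(a,a')\mapsto(a+a',a-a')/\sqrt2$ identifies the even and odd parts of its de Rham complex with $\Omega(A)$ and $\Omega(A,N)$. The same holds for $B$, and for cochains.

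\item[(iii)] For $0<\theta<\pi/2$, the map $(a,b)\mapsto(\cos\theta\cdot a,\sin\theta\cdot b)$ is an isomorphism from the complexes at $\pi/4$ to those at $\theta$.
\end{itemize}

These identifications commute with Whitney's map. So by (W), $w$ is a quasi-isomorphism from $C_\theta$ to the Hilbert complex $\Omega_\theta$ for every $\theta$. Put $E_\theta=T(\Omega_\theta)-T(C_\theta)$; we check below that $T(\Omega_\theta)$ is defined. By (i) and (ii),
\begin{equation}\label{ends}
E_{\pi/4}=E(\M),\qquad E_0+E_{\pi/2}=E(DA)+E(DB).
\end{equation}

\subsection{Heat traces along the family}\label{heat}

Choose a smooth function $\rho(r)$ equal to $1$ for $r\leq\frac12$ and to $0$ near $r=1$. On the collars, regard $(a,b)$ as one form on $N\times[0,1)$ with two components. Let $R_\theta$ rotate the components through the angle $\theta\rho(r)$, and let it be the identity off the collars. Then $R_\theta$ is unitary, commutes with $\sigma$, and maps $\Omega_0$ onto $\Omega_\theta$. If $J$ is rotation through $\pi/2$, then $R_\theta^{-1}dR_\theta=d+\theta\,d\rho\wedge J$. So the operators $D_\theta=d+d^*$ satisfy
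\begin{equation}\label{gauge}
R_\theta^{-1}D_\theta R_\theta=D_0+\theta V,
\end{equation}
where $V$ is bounded, self-adjoint, and supported where $d\rho\neq0$.

By (ii), $D_0$ is a direct summand of $d+d^*$ on a closed manifold. Hence $\Delta_\theta=D_\theta^2$ has discrete spectrum. By the min-max principle, the square roots of its eigenvalues, in each degree and each eigenspace of $\sigma$, are $\|V\|$-Lipschitz in $\theta$.

Let $1_A$ and $1_B$ denote the projections of a pair onto its two components.

\begin{lem}\label{traces}
Let $\pi'$ be $1_A$ or $1_B$. Modulo $O(t^\infty)$, uniformly in $\theta$,
\begin{align}
\Tr_q(\sigma\pi' e^{-t\Delta_\theta})&\equiv\cos^2\theta\,\Tr_q(\sigma\pi' e^{-t\Delta_0})+\sin^2\theta\,\Tr_q(\sigma\pi' e^{-t\Delta_{\pi/2}}),\label{partial}\\
\Tr_q(\sigma e^{-t\Delta_\theta})&\equiv\Tr_q(\sigma e^{-t\Delta_0}).\label{total}
\end{align}
\end{lem}

\begin{proof}
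Choose cutoff functions $\psi,\eta,\eta'$ of $r$, constant off the collars, as follows. The functions $\psi$ and $\eta$ are supported in $r<\frac12$, with $\psi=1$ near $N$ and $\eta=1$ near the support of $\psi$. The function $\eta'$ vanishes near $N$ and equals $1$ near the support of $1-\psi$. Put
\[
Q_t=R_\theta\,\eta e^{-t\Delta_0}\psi\,R_\theta^{-1}+\eta'e^{-t\Delta_0}(1-\psi).
\]
Then $Q_0=1$. For $t>0$ both terms map into the domain of $\Delta_\theta$: the first by \eqref{gauge}, since $V=0$ for $r<\frac12$, and the second because its values are smooth and vanish near $N$. Moreover
\[
(\partial_t+\Delta_\theta)Q_t=R_\theta[\Delta,\eta]e^{-t\Delta_0}\psi R_\theta^{-1}+[\Delta,\eta']e^{-t\Delta_0}(1-\psi).
\]
This involves only off-diagonal parts of the heat kernels of the doubles, so its trace norm is $O(t^\infty)$ by (H). Since $\|e^{-t\Delta_\theta}\|\leq1$, Duhamel's formula shows that $Q_t-e^{-t\Delta_\theta}$ has trace norm $O(t^\infty)$, uniformly in $\theta$.

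The trace of $\sigma Q_t$ does not depend on $\theta$, which proves \eqref{total}. The operator $\eta e^{-t\Delta_0}\psi$ is diagonal with respect to the two components. For $r<\frac12$, the diagonal entries of $R_\theta^{-1}\pi'R_\theta$ are $\cos^2\theta$ and $\sin^2\theta$ in some order. So $\Tr_q(\sigma\pi'Q_t)$ is a linear combination of $\cos^2\theta$ and $\sin^2\theta$ with coefficients independent of $\theta$. This proves \eqref{partial}.
\end{proof}

Apply (H) on the doubles, to $\sigma$ and to its product with the reflection. This gives an expansion of the right side of \eqref{total} in powers of $t$. Hence $T(\Omega_\theta)$ is defined.

\subsection{Proof of Proposition \ref{double}}\label{constant}

By \eqref{ends}, it suffices to prove the following two lemmas.

\begin{lem}
$E_\theta$ is constant on $(0,\pi/2)$.
\end{lem}

\begin{proof}
Let $P_\theta$ be the orthogonal projection of $C(A)\oplus C(B)$ onto $C_\theta$, and put $\beta=-2\tan\theta\cdot1_A+2\cot\theta\cdot1_B$. By (iii), both families are fixed complexes with the varying squared norm $\cos^2\theta\,\|a\|^2+\sin^2\theta\,\|b\|^2$. The operator $\alpha$ of Lemma \ref{variation} corresponds to $\beta$ on forms and to $P_\theta\beta P_\theta$ on cochains. So it is enough to show that, for $\pi'=1_A$ and $\pi'=1_B$,
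\begin{equation}\label{match}
\Str(\sigma\pi'e^{-t\Delta_\theta})=\Str(\sigma\pi'P_\theta)+O(t^\infty).
\end{equation}

At $\theta=0$ and $\theta=\pi/2$, the operator $\pi'$ projects onto a direct summand of the complex. The nonzero eigenvalues then cancel in the supertrace, and both sides equal the Lefschetz number of $\sigma$ on the cohomology of that summand.

By \eqref{partial}, the left side of \eqref{match} interpolates its two end values with weights $\cos^2\theta$ and $\sin^2\theta$. So does the right side, because $P_\theta$ is the identity on simplices outside $N$ and has diagonal entries $\cos^2\theta,\sin^2\theta$ on simplices in $N$.
\end{proof}

The cohomology may jump at the endpoints. Passing to a mapping cone removes this difficulty.

\begin{lem}
$E_\theta$ is continuous on $[0,\pi/2]$.
\end{lem}

\begin{proof}
Fix $\theta_0$ and a number $\Lambda>0$ outside the spectrum of $\Delta_{\theta_0}$. For $\theta$ near $\theta_0$, let $\Pi_\theta$ be the spectral projection of $\Delta_\theta$ for $[0,\Lambda]$. Let $Z_\theta^{>}$ be the part of $Z$ that comes from eigenvalues above $\Lambda$. By (b),
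\[
E_\theta=(Z_\theta^{>})'(0)+T\big(\operatorname{Cone}(\Pi_\theta w:C_\theta\to\im\Pi_\theta)\big).
\]
By \eqref{gauge}, $\Pi_\theta$ and $D_\theta\Pi_\theta$ are norm continuous in $\theta$. So the cones form a continuous family of finite dimensional \emph{acyclic} complexes, and their torsion is continuous.

Put $k_\theta(t)=\frac12\sum_q(-1)^qq\Tr_q(\sigma e^{-t\Delta_\theta}(1-\Pi_\theta))$. The graded representation $\im\Pi_\theta$ is locally constant up to isomorphism. So \eqref{total} gives $k_\theta(t)-k_{\theta_0}(t)=O(t)$ as $t\to0$, uniformly in $\theta$. Therefore
\[
(Z_\theta^{>})'(0)-(Z_{\theta_0}^{>})'(0)=\int_0^\infty\big(k_\theta(t)-k_{\theta_0}(t)\big)\frac{dt}t.
\]
The integrand decays exponentially as $t\to\infty$, uniformly in $\theta$. It tends to $0$ pointwise as $\theta\to\theta_0$, by the Lipschitz bound on eigenvalues. Dominated convergence completes the proof.
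\end{proof}

\section{Vanishing of $E$}\label{vanishing}

No further analysis is needed. Put $e(A)=\frac12E(DA)$, so that Proposition \ref{double} reads
\begin{equation}\label{add}
E(A\cup_NB)=e(A)+e(B).
\end{equation}
\begin{itemize}
\item \S\ref{onesurgery} computes the effect of one surgery.
\item \S\ref{sum} proves Theorem \ref{main} for triangulations.
\item \S\ref{ms} and \S\ref{locsym} translate it to Morse--Smale complexes and to the setting of \cite[Corollary 5.5]{Li}.
\end{itemize}

\subsection{One surgery}\label{onesurgery}

\begin{lem}\label{surgery}
Let $U=\R^k\oplus W$ be an orthogonal representation of $G$, with trivial action on $\R^k$ and with $\dim U^\sigma$ even. Take constant coefficients in a fixed unitary representation of $G$. Then
\[
e(D^k\times S(W))-e(S^{k-1}\times D(W))=(-1)^kE(S(U)).
\]
\end{lem}

\begin{proof}
For $0\leq j\leq k$ write $U=\R^j\oplus W_j$, and put
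\[
a_j=e(D^j\times S(W_j)),\qquad b_j=e(S^{j-1}\times D(W_j)),\qquad s=E(S(U)).
\]
The two pieces glue to the admissible manifold $S(U)$, so $a_j+b_j=s$ by \eqref{add}. We have $b_0=0$, since $S^{-1}$ is empty. We have $b_{j+1}=a_j$, since both pieces have double $S^j\times S(W_j)$. Thus $(a_j,b_j)$ is $(s,0)$ for even $j$ and $(0,s)$ for odd $j$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for triangulations}\label{sum}

Choose a normally positive Morse function $f$ on $\M$. To obtain one, add the squared normal distance to a Morse function on $\M_\sigma$, extend invariantly from a tubular neighbourhood, and perturb using (M). By invariance, the critical points of $f$ on $\M_\sigma$ are those of $f|_{\M_\sigma}$, and the Hessian there has no mixed terms. So the negative directions are fixed by $G$, and the two indices agree.

Consider $F(x,t)=f(x)+t^2$ on $\M\times\R$. It is proper, and it has the same critical points and indices as $f$. Equip each regular level $\Sigma_c=F^{-1}(c)$ with the pullbacks of $\loc$ and $h$. The fixed set of $\Sigma_c$ is a regular level in $\M_\sigma\times\R$, so $\Sigma_c$ is admissible. For $c<\min f$ it is empty, and for $c>\max f$ it is two copies of $\M$.

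When $c$ crosses a critical value, $\Sigma_c$ changes by surgeries. In the Morse chart at each critical point $x$ on that level, of index $k$ say, a piece $S^{k-1}\times D(W)$ is replaced by $D^k\times S(W)$. On these pieces the local system is constant with fibre $\loc_x$. The gradient flow identifies the complements of the pieces, together with their local systems. By \eqref{add}, the change in $E(\Sigma_c)$ is the value of $e$ on the new pieces minus its value on the old ones.

An orbit of critical points outside $\M_\sigma$ contributes nothing, by (0). By Lemma \ref{surgery}, a critical point $x\in\M_\sigma$ contributes $(-1)^kE(S(T_x\M\oplus\R))$, with coefficients $\loc_x$. The representations $T_x\M$ and $\loc_x$ depend, up to isomorphism, only on the component $Y$ of $\M_\sigma$ containing $x$. So this contribution is $(-1)^ks_Y$ for a constant $s_Y$. Summing over all critical points,
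\[
2E(\M)=\sum_Ys_Y\sum_{x\in\operatorname{Crit}(f|_Y)}(-1)^{\operatorname{ind}x}=\sum_Ys_Y\,\chi(Y)=0,
\]
because each $Y$ is closed and odd dimensional. \qed

\subsection{The Morse--Smale complex}\label{ms}

Let $f$ be normally positive, and let $X$ be an invariant gradient field of $f$ satisfying Morse--Smale transversality. Such pairs exist; see \cite[Theorems 1.8 and 1.10]{BZ2} or \cite{BaL}, which are results of differential topology. The complex $\operatorname{MS}(X,\loc)$ is the orthogonal sum of the fibres $\loc_x$ at the critical points, graded by index. The next lemma, an equivariant form of \cite[Theorem 9.3]{Mi}, completes the proof of Theorem \ref{main}.

\begin{lem}
$T(\operatorname{MS}(X,\loc))=T(C(\M))$.
\end{lem}

\begin{proof}
Take a self-indexing function for $X$ \cite{Sm} and average it over $G$. Its sublevel sets $\M_k$ at the values $k+\frac12$ filter $\M$, and $\operatorname{MS}(X,\loc)$ is the complex of the groups $H^k(\M_k,\M_{k-1};\loc)$. Let $\W$ be the cobordism between $\partial\M_{k-1}$ and $\partial\M_k$. By (c), we must show that $C(\W,\partial_-\W)$ has $T=0$ when its cohomology carries the inner product of $\bigoplus_x\loc_x$. By Lemma \ref{comb}, we may choose the triangulation of $\W$.

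The manifold $\W$ is a collar of $\partial_-\W$ with one handle $D^k\times D(W)$ attached for each critical point of index $k$. Decompose each disc into an invariant polytope, coned from its centre, and a radial collar. Use product cells on the handles and on the collar of $\partial_-\W$, extending the cell structure of the attaching regions by (T). Round the corners by a piecewise smooth map in the two normal coordinates. After subdivision this gives a smooth triangulation, and subdivision does not affect $T$.

An equivariant elementary collapse does not change $T$. Indeed, by (a) it removes two-term complexes given by parallel transport. These contribute zero, by $\sigma$-unimodularity if the cells are fixed and by (0) otherwise. The collar collapses to $\partial_-\W$, so only the handles, relative to their attaching regions, remain. Those at points outside $\M_\sigma$ contribute zero by (0). At a fixed point, $D(W)$ collapses to its centre. This leaves a subdivided pair $(D^k,S^{k-1})$ with trivial action, which contributes zero as in Lemma \ref{comb}.
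\end{proof}

\subsection{Locally symmetric spaces}\label{locsym}

\begin{cor}\label{lss}
Let $\sigma$ have prime order $p$ and act isometrically on a metrized unimodular local system $\loc$ over a compact locally symmetric space $\M$. Suppose that $\M_\sigma$ is odd dimensional, and that $\loc|_{\M_\sigma}=L^{\otimes p}$ with the product metric and the cyclic action. Then $\log\tau_\sigma(\M,\loc)=\log RT_\sigma(\M,\loc)$.
\end{cor}

Unimodularity and the conventions on $L^{\otimes p}$ are the standing assumptions of \cite[\S4]{Li}. The acyclicity and self-duality assumed in \cite[Corollary 5.5]{Li} are not needed.

\begin{proof}
Let $m$ be the rank of $L$, and put $\omega=h_L^{-1}dh_L$ in a flat frame. On $\M_\sigma$, the form $h^{-1}dh$ is the sum of the $p$ terms $1\otimes\cdots\otimes\omega\otimes\cdots\otimes1$. Hence
\[
\tr(h^{-1}dh)=pm^{p-1}\tr\omega,\qquad \tr(\sigma h^{-1}dh)=p\tr\omega.
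\]
The first vanishes by unimodularity, so the second does too. Now apply Theorem \ref{main}.
\end{proof}

\appendix

\section{Twisted torsion and orders of cohomology groups}\label{app}

Let $\sigma$ have prime order $p$. Let $\loc$ be a rationally acyclic metrized local system of free abelian groups of rank $m>0$, and assume $\chi(\M_\sigma)=0$. Put $H=H^*(\M,\loc)$ and $P(\sigma)=1+\sigma+\dots+\sigma^{p-1}$. A polynomial in $\sigma$ used as a superscript denotes its kernel. For a finite graded group $K$ put $\ell(K)=-\sum(-1)^i\log|K^i|$. Define
\begin{align*}
\Phi&=\ell\big(H[p^{-1}]^{\sigma-1}\big)-\tfrac1{p-1}\,\ell\big(H[p^{-1}]^{P(\sigma)}\big),\\
\delta&=\log|H[p^\infty]|+\log|H^*(\M,\loc_{\F_p})|+\log|H^*(\M_\sigma,\loc_{\F_p})|.
\end{align*}
Corollary 3.8 of \cite{Li} asserts that $\log RT_\sigma=\Phi+O(\delta)$ for unimodular $\loc$. Its proof takes the nontrivial eigencomplexes to have equal torsions. These torsions are Galois conjugate, but their absolute values can differ.

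\begin{exam}
Let $\M=\R/5\Z$, let $\sigma$ be translation by $1$, and pull back $\loc$ from the rank one local system on $\R/\Z$ with monodromy $-1$. The cochain complex is $1+\sigma:\Z[G]\to\Z[G]$. So $H=\Z/2$ in degree $1$, $\Phi=\log2$ and $\delta=0$. However,
\[
\log RT_\sigma=\sum_{\epsilon^5=1}\epsilon\log|1+\epsilon|=\log2+\sqrt5\,\log\frac{1+\sqrt5}2.
\]
\end{exam}

The remedy is to average over the generators of $G$. This changes nothing when $p\leq3$. As in \cite{Li}, assume that the volumes of the lattices $\loc_x$ and $\loc_x^{\sigma-1}$ are constant on each component $Y$ of $\M_\sigma$. Put $c_Y=\frac1{p-1}(\log\vol\loc_x-p\log\vol\loc_x^{\sigma-1})$ for $x\in Y$.

\begin{prop}
With an implied constant depending only on $\dim\M$,
\[
\frac1{p-1}\sum_{j=1}^{p-1}\log RT_{\sigma^j}=\Phi+\sum_Yc_Y\chi(Y)+O\Big(\delta+\log\big|H^*(\M_\sigma,\loc^{\sigma-1}\otimes\F_p)\big|\Big).
\]
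\end{prop}

The sum over $Y$ vanishes if the components are odd dimensional, or if $c_Y$ does not depend on $Y$. The last error term is at most $\delta$ if $\loc_{\F_p}$ is constant on $\M_\sigma$, as in \cite{BeL}. We do not claim that it can be omitted in general.

\begin{proof}
Let $A$ be the integral cochain complex, and let $t$ denote untwisted logarithmic torsion. The left side equals $(p\,t(A^G)-t(A))/(p-1)$. By Smith normal form,
\[
t(A)=\ell(H^*(A))-\sum(-1)^i\log\vol A^i,
\]
and likewise for $A^G$.

Consider the volume terms. Up to the sign given by its dimension, a simplex of $Y$ contributes $c_Y$, and a free orbit of simplices contributes $-\frac{pm\log p}{2(p-1)}$. The signed number of free orbits is $(\chi(\M)-\chi(\M_\sigma))/p$. This is zero, since acyclicity forces $\chi(\M)=0$.

After inverting $p$, taking invariants is exact, and the cohomology terms give $\Phi$.

It remains to bound the $p$-part of $H^*(A^G)$. The norm map shows that the kernel of $H^*(A^G)\to H$ is killed by $p$. Hence
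\[
|H^*(A^G)[p^\infty]|\leq|H[p^\infty]|\cdot|H^*(A^G/p)|.
\]
Let $B=C(\M,\M_\sigma;\loc_{\F_p})$, a complex of free $\F_p[G]$-modules, and put $\nu=\sigma-1$. Then $A^G/p$ contains $B^G=\nu^{p-1}B$, with quotient $C(\M_\sigma;\loc^{\sigma-1}\otimes\F_p)$. We use the exact sequences of Smith theory,
\[
0\to\nu^{p-1}B\to B\to\nu B\to0,\qquad 0\to\nu B\to B\to\nu^{p-1}B\to0.
\]
If $n_i$ is the larger of $\dim H^i(\nu B)$ and $\dim H^i(\nu^{p-1}B)$, they give $n_i\leq\dim H^i(B)+n_{i-1}$. So $\dim H^*(B^G)\leq(\dim\M+1)\dim H^*(B)$. Finally, $\log|H^*(B)|\leq\delta$ by the exact sequence of the pair $(\M,\M_\sigma)$.
\end{proof}

\end{document}
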